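# The compactly supported index of a Lie groupoid: a short proof on the cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo Rouse proved that the analytic index of a Lie groupoid $G$ lifts to the $K$-theory of the algebras $C_c^k(G)$, $k<\infty$, taken modulo homotopy. He also characterized the lift by means of the tangent groupoid. We deduce both statements from one observation: the index of an elliptic operator on $G\times[0,1]$ is a homotopy. Existence of the lift then needs no deformation algebra. Agreement with the tangent groupoid needs one symbol estimate and one explicit operator. The proof works for $k=\infty$, which strengthens the theorem.

## 1. The theorem

Let $G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$ of rank $n$. We do not assume $M$ compact. Fix a positive density on $A$, and hence a Haar system. Put $I=[0,1]$ and call the groupoid $G\times I\rightrightarrows M\times I$ the *cylinder*. For $0\le k\le\infty$ set

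$$K_0^{h,k}(G)=\operatorname{coker}\Big(\mathrm{ev}_1-\mathrm{ev}_0:K_0(C_c^k(G\times I))\to K_0(C_c^k(G))\Big),$$

and let $K_0^F(G)=\varprojlim_{k<\infty}K_0^{h,k}(G)$. Inclusions of algebras give maps

$$K_0(C_c^\infty(G))\xrightarrow{\,[\,\cdot\,]_h\,}K_0^{h,\infty}(G)\longrightarrow K_0^F(G)\longrightarrow K_0(C_r^*(G)),$$

whose composite we call $j$.

An elliptic operator $P$ on $G$ has an index $\operatorname{Ind}P\in K_0(C_c^\infty(G))$ and a symbol class $[\sigma(P)]\in K^0(A^*)$. The $C^*$-analytic index $\operatorname{ind}_a$ is characterized by $\operatorname{ind}_a[\sigma(P)]=j(\operatorname{Ind}P)$.

Let $G^T=A\times\{0\}\sqcup G\times(0,1]$ be the tangent groupoid, and let $\mathscr S=\mathscr S_c(G^T)\supset C_c^\infty(G^T)$ be the Schwartz-type convolution algebra defined in [CR1]. It has evaluation homomorphisms

$$e_0f=\widehat{f(\cdot,0)}\in C_0(A^*),\qquad e_tf=t^{-n}f(\cdot,t)\in C_c^\infty(G)\quad(t>0).$$

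The hat is the fibrewise Fourier transform, and $t^{-n}$ comes from the Haar system of $G^T$.

**Theorem.** *There is a homomorphism $\operatorname{ind}:K^0(A^*)\to K_0^{h,\infty}(G)$ with the following properties.*

1. *$\operatorname{ind}[\sigma(P)]=[\operatorname{Ind}P]_h$ for every elliptic operator $P$.*
2. *Its composite with $K_0^{h,\infty}(G)\to K_0(C_r^*(G))$ is $\operatorname{ind}_a$.*
3. *$\operatorname{ind}(e_0w)=[e_1w]_h$ for every $w\in K_0(\mathscr S)$.*

*Moreover $e_0:K_0(\mathscr S)\to K^0(A^*)$ is onto, so property 3 determines $\operatorname{ind}$.*

Composing with $K_0^{h,\infty}(G)\to K_0^F(G)$ gives the same statement for $K_0^F(G)$, including uniqueness. That is the main theorem of Carrillo Rouse [CR2]. Properties 1 and 2 give his Theorem 1, and the whole statement gives his Theorem 5.4.

### Previous work

The only earlier proof I know is that of [CR2]; see also [CR3]. It takes property 3 as the definition of the index. It requires:

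- stability of the Schwartz algebra of $A$ under holomorphic calculus (Proposition 4.5);
- an extension result, which gives an exact sequence with kernel $J=\ker e_0$ (Proposition 4.6);
- the identity $J=t\mathscr S$ (Lemma 5.5);
- for each finite $k$, a homomorphism from a high power of $J$ to $C_c^k(G\times I)$ (Lemmas 5.6 and 5.7);
- exact sequences in algebraic $K$-theory, vanishing of $K_0$ for nilpotent algebras, and a limit over $k$ (Remark 5.8, Lemma 5.9 and the proof of Theorem 5.4);
- elliptic operators on $G^T$ (Proposition 5.1 and the proof of Theorem 5.4).

### What is new

The proof below uses no result of [CR2]. The first five ingredients disappear, and the last is needed only for uniqueness.

Section 3 proves properties 1 and 2 without the tangent groupoid. The method is the homotopy argument of Atiyah and Singer [AS]. Homotopies of index idempotents are also used in the theory of localized indices [CM, PPT].

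Section 4 contains the new idea. After the substitution $t=e^{1-1/s}$, elements of $\mathscr S$ become ordinary pseudodifferential operators on the cylinder, smooth up to $s=0$. Property 3 then follows from the same homotopy argument (Section 5). Other links between semiclassical families and the ordinary calculus appear in [MMS, DS].

No derivatives are lost, so we obtain the case $k=\infty$. This removes a boundedness hypothesis from the application to cyclic cocycles (Section 7).

## 2. Standard background

We recall the calculus, the index and the symbol class, all of which already enter the statement of the theorem. If $G$ is not Hausdorff, function spaces are understood as usual as spans of functions supported in Hausdorff charts.

### 2.1. The index

Let $J$ be an ideal in a unital algebra $R$, and let $p,q$ be idempotent matrices over $R$. A morphism $D:p\to q$ is a matrix with $D=qDp$. It is a *quasi-isomorphism* if it is invertible modulo $J$. It then has an index $\operatorname{Ind}D\in K_0(J)$; see [C, II.9.α] or [W, §II.2].

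The index is natural in $(R,J)$, additive under direct sums and composition, and zero on isomorphisms. If $p$ is an idempotent matrix over the unitalization $J^+$, with scalar part $q$, then

$$\operatorname{Ind}(qp:p\to q)=[p]-[q].\tag{1}$$

### 2.2. The calculus

Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $S^m$ be the space of smooth functions on $A^*$ that are supported over a compact subset of $M$ and locally satisfy

$$|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|}.$$

On the cylinder, the coordinate of $I$ is one of the base variables.

Identify $A$ with a tubular neighbourhood of $M$ in $G$, with each $A_x$ in the source fibre $G_x$. Fix a cutoff $\chi$ on $A$, equal to $1$ near $M$, whose support is proper over $M$. Let $\operatorname{Op}(a)$ be convolution by the kernel

$$\chi(x,X)\,(2\pi)^{-n}\int e^{i\langle X,\xi\rangle}a(x,\xi)\,d\xi .$$

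For $a\in C^\infty(M)$ this is a multiplication operator, which we also write as $a$.

Put $\Psi^m=\operatorname{Op}(S^m)+C_c^\infty(G)$. Then $\bigcap_m\Psi^m=C_c^\infty(G)$, and

$$\Psi^m\Psi^{m'}\subset\Psi^{m+m'},\qquad \operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\in\Psi^{m+m'-1}\tag{2}$$

for $a\in S^m$, $b\in S^{m'}$. One factor may also be a function on $M$, counted as order $0$. See [MP, NWX] for classical symbols and [ALN, §3] for the classes $S^m$. These are the formulas of [H, §18.1], applied smoothly along the source fibres.

Indices of operators are taken for the ideal $C_c^\infty(G)$ in $R=C^\infty(M)+\bigcup_m\Psi^m$. Write $D\approx D'$ if $D-D'$ has entries in $\Psi^{-\delta}$ for some $\delta>0$. The parametrix construction says:

> **(P)** If $D:p\to q$ and $D':q\to p$ satisfy $D'D\approx p$ and $DD'\approx q$, then $D$ is a quasi-isomorphism.

Indeed, the powers of $r=p-D'D$ have orders tending to $-\infty$, and their symbols are supported over one compact subset of $M$. Summing $(p+r+r^2+\cdots)D'$ asymptotically gives a left inverse modulo $C_c^\infty(G)$. A right inverse is obtained in the same way.

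### 2.3. Symbol classes

Let $\mathbb B$ be the radial compactification of $A^*$, a bundle of closed balls. Then $C_c^\infty(\mathbb B)$ is the space of classical symbols in $S^0$. We regard vector bundles on $M$ as idempotent matrices over $C^\infty(M)$.

An *elliptic symbol* is a morphism $a:E\to F$ between such bundles, with entries in $C^\infty(M)+C_c^\infty(\mathbb B)$, that is invertible on $\mathbb B$ outside a compact subset of $A^*$. Its class $[a]\in K^0(A^*)$ is the usual difference element. Equivalently, $[a]$ is the image of $\operatorname{Ind}a$, taken for the ideal $S^{-\infty}\subset C^\infty(\mathbb B)$.

> **(K)** The group $K^0(A^*)$ is generated by isomorphism classes of elliptic symbols, with these relations: direct sum is addition; bundle isomorphisms over $M$ are zero; the two ends of an elliptic symbol over $M\times I$ are equal.

This is the description of $K^0(\mathbb B,\mathbb B\setminus A^*)$ by triples [AS, §2; S, §3], with smooth representatives. The radial retraction of $\mathbb B$ lets one take the bundles from $M$ and make $a$ independent of $\xi$ outside a compact subset of $M$.

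Elliptic operators are classical and act between vector bundles. For compact $M$ they may have any order. For noncompact $M$ they satisfy the usual condition at infinity, which gives the symbol a compactly supported class. That is, $P\approx\operatorname{Op}(a)$ for an elliptic symbol $a$, and then $[\sigma(P)]=[a]$.

## 3. Construction of the index: properties 1 and 2

An operator $D$ on the cylinder restricts to operators $D_s$ on $G$. If $D$ is a quasi-isomorphism, then $\operatorname{Ind}D\in K_0(C_c^\infty(G\times I))$ restricts to $\operatorname{Ind}D_s$, by naturality. So the definition of $K_0^{h,\infty}(G)$ gives:

> **(H)** If $D$ is a quasi-isomorphism on the cylinder, then $[\operatorname{Ind}D_0]_h=[\operatorname{Ind}D_1]_h$.

Given an elliptic symbol $a:E\to F$, choose $P:E\to F$ with $P\approx\operatorname{Op}(a)$, for example $P=F\operatorname{Op}(a)E$. Quantizing an inverse of $a$ near infinity and applying (P) shows that $P$ is a quasi-isomorphism. Define

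$$\operatorname{ind}[a]=[\operatorname{Ind}P]_h .$$

Two choices $P,P'$ give the same value, by (H) applied to $(1-s)P+sP'$. The value is additive, invariant under isomorphism, and zero on bundle isomorphisms. An elliptic symbol over $M\times I$ quantizes to a quasi-isomorphism on the cylinder, so its two ends give the same value by (H). Hence (K) shows that $\operatorname{ind}$ is a well-defined homomorphism. It satisfies property 1 for operators of order $0$.

Now let $P:E\to F$ have order $m\ne0$, so that $M$ is compact. Choose an integer $N>4|m|$, and on the cylinder put

$$\lambda=\langle\xi\rangle^{-sm/N},\qquad \Lambda=E\operatorname{Op}(\lambda)E.$$

Derivatives in $s$ only produce powers of $\log\langle\xi\rangle$, so $\lambda^{\pm1}\in S^{1/4}$. By (2) and (P), $\Lambda$ is a quasi-isomorphism, and therefore so is $P\Lambda^N$. At $s=0$ this operator is $P$. At $s=1$ it is elliptic of order $0$, with the same symbol class as $P$. So (H) gives property 1 for $P$.

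Property 2 follows: every element of $K^0(A^*)$ has the form $[\sigma(P)]$, and both maps send it to $j(\operatorname{Ind}P)$. ∎

This already proves Theorem 1 of [CR2].

## 4. Placing the Schwartz algebra on the cylinder

Put $\tau(s)=e^{1-1/s}$ and $\tau(0)=0$. Then $\tau:I\to I$ is smooth, $\tau(1)=1$, and $\tau'=s^{-2}\tau$. For a function $c(x,\xi,t)$ on $A^*\times I$, possibly independent of $t$, put

$$c^\flat(x,\xi,s)=c\big(x,\tau(s)\xi,\tau(s)\big).$$

The next lemma is a smooth version of the familiar fact that, for $a\in S^0$, the symbols $a(x,t\xi)$ tend to $a(x,0)$ in every $S^\varepsilon$ as $t\to0$ [H, Proposition 18.1.2].

**Lemma 1.** *Let $0<\varepsilon<1$.*

(a) *If $k\ge1$ and $l\ge0$ are integers and $c\in S^{-k}$, then $s^{-l}\tau^kc^\flat\in S^{-k+\varepsilon}$.*

(b) *If $a\in S^0$ is independent of $t$, then $a^\flat\in S^\varepsilon$.*

*Proof.* (a) The function $u=s^{-l}\tau^kc^\flat$ is smooth up to $s=0$. Since $s^{-l}\le C\tau^{-\varepsilon}$ and $\tau\langle\xi\rangle\le\langle\tau\xi\rangle$,

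$$|u|\le C\tau^{k-\varepsilon}\langle\tau\xi\rangle^{-k}\le C\big(\tau/\langle\tau\xi\rangle\big)^{k-\varepsilon}\le C\langle\xi\rangle^{-k+\varepsilon}.$$

The chain rule gives

$$\partial_xc^\flat=(\partial_xc)^\flat,\qquad \partial_\xi c^\flat=\tau(\partial_\xi c)^\flat,\qquad \partial_sc^\flat=s^{-2}(\xi\cdot\partial_\xi c+t\,\partial_tc)^\flat .$$

So $\partial_xu$ and $\partial_su$ are finite sums of functions of the same form as $u$, with the same $k$. Likewise $\partial_\xi u$ has that form with $k+1$. The bound above therefore gives all the symbol estimates.

(b) The function $a^\flat$ and its $x$-derivatives are bounded. All other derivatives are controlled by (a), because

$$\partial_{\xi_i}a^\flat=\tau(\partial_{\xi_i}a)^\flat\in S^{-1+\varepsilon},\qquad \partial_sa^\flat=\sum_i\xi_i\,s^{-2}\tau(\partial_{\xi_i}a)^\flat\in S^\varepsilon.\qquad∎$$

On the cylinder, consider the algebra

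$$R^{0+}=C^\infty(M\times I)+\bigcap_{\varepsilon>0}\Psi^\varepsilon.$$

By (2), the relation $\approx$ respects products in $R^{0+}$. By (2) and Lemma 1(b), for $a,b\in C^\infty(M)+S^0$ we have

$$\operatorname{Op}(a^\flat)\in R^{0+},\qquad\operatorname{Op}(a^\flat)\operatorname{Op}(b^\flat)\approx\operatorname{Op}\big((ab)^\flat\big).\tag{3}$$

**Lemma 2.** *There is an algebra homomorphism $\Phi:\mathscr S\to R^{0+}$ such that*

$$\Phi(f)\approx\operatorname{Op}\big((e_0f)^\flat\big),\qquad \Phi(f)_0=(e_0f)|_M,\qquad \Phi(f)_1=e_1f.$$

*Proof.* Take a cutoff $\chi'$, equal to $1$ near $M$ and supported where $\chi=1$. (In the non-Hausdorff case, do this for each chart summand of $f$.) The definition of $\mathscr S$ imposes two conditions on $f$.

- *Rapid decay.* The function $g(x,X,t)=(\chi'f)(x,tX,t)$ extends smoothly to $t=0$ with value $f(\cdot,0)$. It decays rapidly in $X$, uniformly, together with all its derivatives.
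- *Conic compact support.* For $t>0$, $f$ vanishes outside a compact subset of $G\times I$ that meets $t=0$ only in $M$. Hence $g$ is compactly supported in $x$, and $h=t^{-n}(1-\chi')f$ lies in $C_c^\infty(G\times(0,1])$.

Define

$$\Phi(f)=\operatorname{Op}(\hat g^{\,\flat})+h(\cdot,\tau(s)).$$

Taylor's formula gives $\hat g=e_0f+tc$ with $c\in S^{-\infty}$. Thus $\hat g^{\,\flat}=(e_0f)^\flat+\tau c^\flat$. Lemma 1 now shows that $\Phi(f)\in R^{0+}$ and $\Phi(f)\approx\operatorname{Op}((e_0f)^\flat)$. At $s=0$ we get multiplication by $(e_0f)(x,0)$.

The inverse Fourier transform of $\hat g(x,t\xi,t)$ is $t^{-n}g(x,X/t,t)$. Therefore

$$\Phi(f)_s=e_{\tau(s)}f\qquad(s>0).$$

By continuity, an operator on the cylinder is determined by its restrictions to $s>0$. So $\Phi(f)$ does not depend on the choices, and $\Phi$ is a homomorphism because each $e_t$ is one. ∎

We extend $\Phi$ and the $e_t$ to unitalizations and to matrices.

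## 5. Proof of property 3

Write $w=[p]-[q]$, where $p$ is an idempotent matrix over $\mathscr S^+$ with scalar part $q$. Put

$$\pi=e_0p,\qquad p_1=e_1p,\qquad E=\pi|_M .$$

Since $\pi-q$ has entries in $S^{-\infty}$, the idempotent $\pi$ is a smooth vector bundle on $\mathbb B$. Parallel transport along the radii, for the connection $\pi\circ d$, gives mutually inverse smooth isomorphisms

$$a:E\to\pi,\qquad b:\pi\to E.$$

Both equal $E$ on the zero section and on every fibre where $\pi$ is constant. In particular their entries lie in $C^\infty(M)+C_c^\infty(\mathbb B)$.

On the cylinder, consider

$$D=\Phi(p)\operatorname{Op}(a^\flat)E:\ E\to\Phi(p),\qquad D'=E\operatorname{Op}(b^\flat)\Phi(p).$$

By Lemma 2, $\Phi(p)$ is an idempotent and $\Phi(p)\approx\operatorname{Op}(\pi^\flat)$. So (3) gives

$$D'D\approx\operatorname{Op}\big((ba)^\flat\big)=E,\qquad DD'\approx\operatorname{Op}\big((ab)^\flat\big)\approx\Phi(p).$$

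By (P), $D$ is a quasi-isomorphism. Its restriction $D_0$ is the identity of $E$. Hence (H) gives

$$[\operatorname{Ind}D_1]_h=0,\qquad\text{where } D_1=p_1\operatorname{Op}(a)E:\ E\to p_1.$$

Now put $P=(qp_1)D_1:E\to q$. Since $p_1-q$ is smoothing, $P\approx\operatorname{Op}(qa)$. The symbol $qa=(q\pi)a$ is elliptic, because $a$ is invertible and $\pi-q$ vanishes at infinity. Apply additivity and (1), first to the symbol and then to the operator:

$$[\sigma(P)]=\operatorname{Ind}(q\pi)+\operatorname{Ind}a=[\pi]-[q]=e_0w,$$

$$[\operatorname{Ind}P]_h=[\operatorname{Ind}(qp_1)]_h+[\operatorname{Ind}D_1]_h=\big[[p_1]-[q]\big]_h=[e_1w]_h .$$

By the definition of $\operatorname{ind}$, this says $\operatorname{ind}(e_0w)=[e_1w]_h$. ∎

## 6. Uniqueness

It remains to see that $e_0$ is onto. This short argument is the one step shared with [CR2].

The algebroid of $G^T$ is $A\times I$ as a vector bundle. So an elliptic symbol $a$, taken constant in $t$, quantizes to a classical elliptic operator $\widetilde P$ of order $0$ on $G^T$. Let $w\in K_0(\mathscr S)$ be the image of $\operatorname{Ind}\widetilde P\in K_0(C_c^\infty(G^T))$.

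Restriction to $t=0$, followed by Fourier transform, is a homomorphism from classical operators of order $0$ to $C^\infty(\mathbb B)$. On $C_c^\infty(G^T)$ it equals $e_0$. It sends $\widetilde P$ to a symbol $a'$ with $a'-a\in S^{-1}$, so $a'$ is linearly homotopic to $a$. Naturality of the index gives $e_0w=[a']=[a]$. This completes the proof of the theorem. ∎

## 7. A consequence of the case $k=\infty$

In [CR2, CR3] the following is obtained for cocycles that extend to some $C_c^k(G)$ with $k<\infty$, and for étale groupoids.

**Corollary.** *Let $G$ be any Lie groupoid and $\varphi$ any continuous even cyclic cocycle on $C_c^\infty(G)$. Then $\langle\operatorname{Ind}P,\varphi\rangle$ depends only on $[\sigma(P)]$. It equals $\langle e_1w,\varphi\rangle$ for every $w\in K_0(\mathscr S)$ with $e_0w=[\sigma(P)]$.*

*Proof.* By the theorem, it suffices to show that the pairing descends to $K_0^{h,\infty}(G)$. This is Connes's usual computation. Extend $\varphi$ to matrices over the unitalization. An idempotent over $C_c^\infty(G\times I)^+$ is a smooth path of idempotents $e$, with constant scalar part and with supports in a fixed compact set. Put $y=[\dot e,e]$, so that $\dot e=[y,e]$. If $\varphi$ has degree $2r$ and $\mathsf b$ is the Hochschild coboundary, then

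$$\frac{d}{ds}\varphi(e,\dots,e)=(2r+1)\,\varphi([y,e],e,\dots,e)=(2r+1)\,(\mathsf b\varphi)(y,e,\dots,e)=0.\qquad∎$$
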